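\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\underline{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Zru}{(\ZZ/r)^\times}
\newcommand{\DQ}{\mathcal{DQ}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lcm}{\operatorname{lcm}}
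\newcommand{\re}{\operatorname{Re}}

\title[Quantum lens spaces of arbitrary order]{Equivariant isomorphism of quantum lens spaces of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eilers and Zegers classified the quantum lens spaces of dimension $5$ up to circle-equivariant isomorphism when the order $r$ of the acting group is prime. We solve this case for every $r$ by one congruence on the weights, and we reduce the problem in any dimension to linear equations in a group ring.

Their main conjecture, that stable and exact equivariant isomorphism coincide, turns out to hold precisely in dimensions at most $5$. It fails for every $r$ which is not $8$, $12$, a prime or twice a prime. When $r$ is a prime power, a finite automaton computable from $r$ gives the stable classification in all dimensions at once. For $r=65$ no such automaton exists.
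\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

The quantum sphere $C(S_q^{2N-1})$ of Vaksman and Soibelman \cite{VS} is generated by elements $z_1,\dots,z_N$ which deform the coordinates on the sphere of dimension $d=2N-1$. Given $r\geq2$ and weights $\mm=(m_1,\dots,m_N)$ prime to $r$, the group $\ZZ/r$ acts by $z_j\mapsto e^{2\pi \mathrm{i} m_j/r}z_j$, and the invariant elements form the \emph{quantum lens space} $C(L_q^d(r;\mm))$. Rotating all the $z_j$ simultaneously gives a circle action $\gamma$ on this algebra.

Hong and Szyma\'nski \cite{HS} identified the quantum lens spaces with graph $C^*$-algebras, and their isomorphism problem was studied from this angle in \cite{ERRS,JKR,GZ}. The equivariant problem is due to Eilers and Zegers \cite{EZ}. They solved it for $d=3$, for $r\in\{3,4,6,12\}$, and, in their main theorem, for $d=5$ with $r$ prime. On the basis of computations they made three predictions. The theorem in dimension $5$ should extend to composite $r$. Stable and exact equivariant isomorphism should always agree, and be detected by $K$-theory. Finally, for $r=5$ and $r=8$ the isomorphic pairs should be described by a regular language.

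The $K$-theoretic part of the second prediction is close to Hazrat's conjectures \cite{Ha}. Positive results for graphs with disjoint cycles appear in \cite{ER,CGGH,ADN}, and a preprint of Va\v{s} \cite{Va} treats the unital problem for all finite graphs of this kind. For Leavitt path algebras of general graphs, Bilich and Dor-On \cite{BD} have given counterexamples. These papers do not address which weights give the same invariant, and that is our concern here. As we need corners and the stable case, we include a direct proof that the invariants of \cite{EZ} are complete (Theorem~\ref{thm:complete}). We then convert them, for all $r$ and $d$, into linear equations written in terms of the weights (Theorem~\ref{thm:chain}). For odd $r$ a single linear system decides the question.

Our main results are Theorems~\ref{thm:five}, \ref{thm:conj} and~\ref{thm:regular}. The first removes the primality hypothesis in dimension $5$. Put
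\[
g(\mm)=\lcm\{\gcd(m_i-m_j,r): i<j\}.
\]
For $d\leq5$, two quantum lens spaces are equivariantly isomorphic exactly when $g(\mm)=g(\nn)$ and the weights are proportional modulo this number, and stabilizing makes no difference. The second theorem shows that the last assertion fails in every dimension $d\geq7$. For instance, $C(L_q^7(9;(5,2,1,1)))$ and $C(L_q^7(9;(8,2,1,1)))$ become equivariantly isomorphic only after stabilization. Among the $r$ which are neither prime nor twice a prime, only $8$ and $12$ admit no such example. The third theorem says that for every prime power $r$, the stably equivariantly isomorphic pairs $(\mm,\nn)$ of all lengths form a regular language which can be computed from $r$. We determine this language for $r=8$ (Proposition~\ref{prop:eight}), and show that regularity fails for $r=65$ (Theorem~\ref{thm:65}).

Section 1 describes the $K$-theoretic invariants, and Section 2 extracts conditions on the weights from them. Dimension $5$ is treated in Section 3, higher dimensions in Section 4, and prime powers in Section 5. Section 6 contains the example with $r=65$ and lists what remains open.

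\subsection{Preliminaries and notation}
Throughout, $N\geq2$ and $\mm,\nn\in(\Zru)^N$. Objects attached to $\nn$ carry a prime. Quotients such as $m_i/m_j$ are taken in $\ZZ/r$. We write $\mu_c$ for the group of $c$th roots of unity and $\Phi_c$ for the $c$th cyclotomic polynomial. For $i\leq j$ we put
\[
c_{ij}=\gcd(r,m_{i+1}-m_i,\dots,m_j-m_i),\qquad\text{so that } c_{ii}=r.
\]

Let $E$ be the graph with vertices $(i,b)$, for $1\leq i\leq N$ and $b\in\ZZ/r$, and one edge from $(i,b)$ to $(j,b+m_i)$ for each $j\geq i$. We use two facts from \cite{HS}, see also \cite[Section 1]{EZ}. First, $A=C(L_q^d(r;\mm))$ is the full corner of $C^*(E)$ cut down by the vertices $(i,0)$, and $\gamma$ is the restriction of the gauge action. Second, $A=C^*(\Gamma)$ for the finite graph $\Gamma$ with vertices $1,\dots,N$ whose edges from $i$ to $j$ are the nonempty paths in $E$ from $(i,0)$ to $(j,0)$ meeting no $(l,0)$ in between. The generator belonging to such an edge $e$ has degree $|e|$, its length in $E$. The only cycles of $\Gamma$ are one loop of degree $r$ at each vertex.

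We keep the numbering of the conditions in \cite[Section 7]{EZ}:
\begin{enumerate}[(I)]
\item $(A,\gamma)\simeq(A',\gamma)$;
\item $\DQ^1(r;\mm)\simeq\DQ^1(r;\nn)$;
\item $(A\otimes\KK,\gamma\otimes\id)\simeq(A'\otimes\KK,\gamma\otimes\id)$;
\item $\DQ(r;\mm)\simeq\DQ(r;\nn)$.
\end{enumerate}
The \emph{dimension triple} is the ordered group $K_0(C^*(E\times_1\ZZ))$ of the skew product, with the automorphism induced by translation. The \emph{dimension quadruple} $\DQ^1$ also records the class of the unit of $A$, while $\DQ$ records the order ideal generated by that class. The implications (I)$\Rightarrow$(II) and (III)$\Rightarrow$(IV) are \cite[Theorem 4.2]{EZ}.

\section{Dimension quadruples}

Let $\Lambda=\ZZ[t^{\pm1}]$ and $R=\Lambda[x]/(x^r-1)$, and put
\[
\lambda_i=1-tx^{m_i},\quad Q_i=\lambda_1\cdots\lambda_{i-1},\quad P_i=Q_i-Q_{i+1},\quad M=R/Q_{N+1}R,\quad F_i=Q_iM.
\]
For $\nn$ we use the variable $y$ instead of $x$. The Cuntz--Krieger relations present $K_0(C^*(E\times_1\ZZ))$ as the $R$-module with generators $P_i$ and relations $P_i=tx^{m_i}(P_i+\dots+P_N)$, where the vertex $((i,b),a)$ has class $t^ax^bP_i$. This module is $M$. Translation is multiplication by $t$, and the unit has class $Q_1=1$. Every long path in $E$ meets some $(j,0)$, so the positive cone is generated by the elements $t^aP_j$.

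As $\lambda_i$ divides $1-t^r$, it is not a zero divisor. Hence multiplication by $Q_i$ identifies $R/(\lambda_i\cdots\lambda_j)$ with $F_i/F_{j+1}$. In particular $F_i/F_{i+1}\cong\Lambda/(t^r-1)$, and $M$ is a free abelian group of rank $rN$. We grade $F_i/F_{j+1}$ over $\ZZ/c_{ij}$ by
\[
\deg Q_i=0,\qquad\deg t=1,\qquad\deg x=-1/m_i.
\]
This is possible because $\lambda_i,\dots,\lambda_j$ then have degree $0$. Finally, put $\Lambda_{ij}=\ZZ[t^{\pm c_{ij}}]$ and
\[
J_i=\sum_{j\geq i}\Lambda_{ij}Q_j=\sum_{j\geq i}\Lambda_{ij}P_j.
\]

\begin{lemma}\label{lem:J}
The group $J_i$ consists of those elements of $F_i$ which have degree $0$ in $F_i/F_{j+1}$ for all $j\geq i$, and $J_i\cap F_j=\sum_{l\geq j}\Lambda_{il}Q_l$. It is the order ideal generated by $P_i$. The lengths of the paths from $(i,0)$ to $(j,0)$ take, modulo $r$, exactly the values in $c_{ij}\ZZ/r\ZZ$.
\end{lemma}
\begin{proof}
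Elements of $\Lambda_{ij}Q_j$ satisfy all the degree conditions. An element of $F_j$ satisfying them is congruent to an element of $\Lambda_{ij}Q_j$ modulo $F_{j+1}$. Iterating gives the first two claims.

A path from $(i,0)$ to $(j,0)$ with $a_l$ edges starting at level $l$ has length $\sum a_l$ and satisfies $\sum a_lm_l\equiv0 \pmod r$. All positive $a_i,\dots,a_j$ satisfying this congruence occur. So the lengths modulo $r$ form the subgroup generated by the elements $1-m_l/m_i$, which is $c_{ij}\ZZ/r\ZZ$.

The order ideal of $P_i$ is generated as a group by the classes of the vertices reachable from $((i,0),0)$, hence by the $t^aP_j$ with $a$ such a length. These lie in $J_i$ and generate each $(J_i\cap F_j)/(J_i\cap F_{j+1})$.
\end{proof}

\begin{definition}
A $\Lambda$-linear map $\phi\colon M\to M'$ is \emph{compatible}, with \emph{twist} $\ell\in(\ZZ/r)^N$, if the following holds for all $i\leq j$. We have $c_{ij}=c'_{ij}$ and $\phi(Q_i)\equiv t^{\ell_i}Q_i'$ modulo $F'_{i+1}$, and the induced map $F_i/F_{j+1}\to F_i'/F'_{j+1}$ is homogeneous of degree $\ell_i$. We call $\phi$ \emph{unital} if $\phi(1)=1$.
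\end{definition}

Compatible maps are bijective. Their inverses and composites are compatible, and twists add. The $\Lambda$-module $F_i/F_{j+1}$ is generated by $Q_i,\dots,Q_j$, which have degree $0$. So by Lemma~\ref{lem:J}, when $c_{ij}=c'_{ij}$ for all $i\leq j$, a $\Lambda$-linear map is compatible if and only if
\begin{equation}\label{eq:compat}
\ell_i\equiv\ell_j \pmod{c_{ij}}\qquad\text{and}\qquad\phi(Q_i)\in t^{\ell_i}\bigl(Q_i'+J_i'\cap F'_{i+1}\bigr)
\end{equation}
for all $i\leq j$. In that case $\phi(J_i)=t^{\ell_i}J_i'$. For example, if $\nn=\alpha\mm$ with $\alpha\in\Zru$, then $x\mapsto y^\alpha$ is compatible and sends $Q_i$ to $Q_i'$.

\begin{lemma}\label{lem:order}
Every isomorphism $\phi\colon M\to M'$ of dimension triples is compatible.
\end{lemma}
\begin{proof}
A $t$-invariant order ideal is generated over $\Lambda$ by the $P_i$ which it contains, and with $P_i$ it contains $\Lambda J_i=F_i$. So the $F_i$ are exactly the $t$-invariant order ideals, and $\phi(F_i)=F_i'$. The map induced on $\Lambda/(t^r-1)$ is an automorphism for the coefficientwise order, so it is multiplication by a power of $t$. Hence $\phi(P_i)\geq t^{\ell_i}P_i'$ for some integer $\ell_i$, and $\phi(J_i)\supseteq t^{\ell_i}J_i'$. The same argument for $\phi^{-1}$ gives equality, since $t^rJ_i=J_i$. Intersecting with $F_j'$ and reducing modulo $F'_{j+1}$ shows that $t^{\ell_j}\Lambda_{ij}=t^{\ell_i}\Lambda'_{ij}$ in $\Lambda/(t^r-1)$. Thus $c_{ij}=c'_{ij}$ and \eqref{eq:compat} holds.
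\end{proof}

Let $D=C^*(E')\otimes\KK(\ell^2(\ZZ\times\mathbb N))$, where $\TT$ acts by the gauge action on the first factor and with weight $a$ on $\ell^2(\{a\}\times\mathbb N)$. The fixed point algebra $D^\TT\cong C^*(E'\times_1\ZZ)\otimes\KK$ is a stable AF algebra with $K_0$-group $M'$. A partial isometry $v$ of degree $a$ satisfies $[vv^*]=t^a[v^*v]$. The two moves in the next proof are versions of the positive elementary operations on polynomial matrices in \cite{BW}.

\begin{proposition}\label{prop:lift}
A compatible map $\phi$ is an order isomorphism, and $(A,\gamma)$ is equivariantly isomorphic to $\pp D\pp$ for an invariant projection $\pp$ of class $\phi(1)$.
\end{proposition}
\begin{proof}
Let $I_i\subseteq D$ be the ideal generated by the vertices at levels $\geq i$. An \emph{$i$-pair} consists of an invariant projection $\pp\in I_i$ and an element $\sss\in\pp D\pp$ of degree $r$ such that
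\[
\sss^*\sss=\pp,\qquad\pp-\sss\sss^*\in I_{i+1},\qquad\pp D\pp=C^*(\sss)+\pp I_{i+1}\pp,\qquad\lim_k\sss^{*k}a=0\ \ (a\in I_{i+1}).
\]
We call $\pp-\sss\sss^*$ the defect. Let $z$ be an invariant subprojection of the defect, and choose a partial isometry $v$ of degree $r$ with $vv^*=z$ and $v^*v\perp\pp$. Then
\[
(\pp-z,\ \sss(\pp-z))\qquad\text{and}\qquad(\pp+v^*v,\ \sss+v)
\]
are again $i$-pairs. Indeed, nothing has changed modulo $I_{i+1}$, and the $k$th powers of the new isometries are $\sss^k(\pp-z)$ and $\sss^{k-1}(\sss+v)$. These moves add $-[z]$, respectively $t^{-r}[z]$, to $[\pp]$. In the defect they replace $z$ by a projection of class $t^{\pm r}[z]$ and leave the rest alone.

The vertex $(i,0)$ and the cycle through it, tensored with a suitable rank one projection, form an $i$-pair of class $t^{\ell_i}P_i'$. For each $j>i$ and each residue in $c_{ij}\ZZ/r\ZZ$, choose a path in $\Gamma'$ from $i$ to $j$ whose degree $a$ has this residue. Delete initial loops, and append loops until all these paths have equally many edges. Their range projections give orthogonal subprojections of the defect, with classes $t^{\ell_i+a}P_j'$. Now
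\[
\phi(P_i)-t^{\ell_i}P_i'\in t^{\ell_i}(J_i'\cap F'_{i+1}),
\]
and moves with the projections belonging to $j$ can cancel any element of $t^{\ell_i}(J_i'\cap F_j')$ modulo $F'_{j+1}$. Taking $j=i+1,\dots,N$ in turn, we reach an $i$-pair $(\pp_i,\sss_i)$ with $[\pp_i]=\phi(P_i)$. In particular $\phi$ is positive, and by symmetry so is $\phi^{-1}$. By stability we may take the $\pp_i$ orthogonal. Put $\pp=\sum\pp_i$.

In $M$ we have $(1-t^r)P_i=\sum_et^{|e|}P_{j(e)}$, where $e$ runs over the edges of $\Gamma$ from $i$ to vertices $j(e)>i$. By cancellation in $D^\TT$ there are partial isometries $\sss_e$ of degree $|e|$ with $\sss_e^*\sss_e=\pp_{j(e)}$ and $\sum_e\sss_e\sss_e^*=\pp_i-\sss_i\sss_i^*$. We obtain an equivariant homomorphism $A\to\pp D\pp$. By \cite[Theorem 1.2]{Sz}, it is injective provided that no vertex projection is killed and every cycle without exit is sent to a unitary with full spectrum. This holds, since the unitary $\sss_N$ has nonzero degree.

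For surjectivity, assume inductively that the image contains $\mathsf qD\mathsf q$, where $\mathsf q=\sum_{j>i}\pp_j$. Every $a\in\pp_iD\mathsf q$ equals $\sum_{k\geq0}\sum_e\sss_i^k\sss_e(\sss_e^*\sss_i^{*k}a)$, and so lies in the image. Since $\mathsf q$ generates the ideal $I_{i+1}$, the image contains $\pp_iI_{i+1}\pp_i$, and hence $\pp_iD\pp_i$. This completes the induction.
\end{proof}

\begin{theorem}\label{thm:complete}
Each of {\rm(I)} and {\rm(II)} is equivalent to the existence of a unital compatible map. Each of {\rm(III)} and {\rm(IV)} is equivalent to the existence of a compatible map.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:order} it remains to construct isomorphisms from a compatible map $\phi$. Write $A'=\pp'D\pp'$ with $[\pp']=1$, and let $\pp$ be as in Proposition~\ref{prop:lift}. If $\phi$ is unital, then $\pp$ and $\pp'$ are equivalent in $D^\TT$, which gives (I). In general, multiply $\phi$ by a power of $t$ so that $\ell_1=0$. Then $\phi(1)$ and $1$ both generate the order ideal $J_1'$, so $\pp$ and $\pp'$ are full in the same ideal $B$ of $D^\TT$. By \cite[Lemma 2.5]{Br}, both $\pp\otimes1$ and $\pp'\otimes1$ are equivalent to the unit in the multiplier algebra of $B\otimes\KK$. Conjugation by an equivalence between them gives (III).
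\end{proof}

\section{Conditions on the weights}

Let $\OO$ be a subring of $\CC$ containing $1/r$ and $\mu_r$. The Chinese remainder theorem gives a decomposition into \emph{blocks},
\begin{equation}\label{eq:blocks}
M\otimes\OO=\bigoplus_{(\zeta,I)}\OO[z]/(z^{|I|}),\qquad z=1-t/\zeta.
\end{equation}
Here $\zeta\in\mu_r$, and $I$ runs over the classes of indices whose weights are congruent modulo the order of $\zeta$. On this block $x=\zeta^{-1/m_i}$ and $\lambda_i=z$ for $i\in I$, while the other $\lambda_i$ are units.

Over $\QQ$ we have $M\otimes\QQ=\bigoplus_{c\mid r}M_c$, where $M_c$ is the summand on which $\Phi_c(x)=0$. It is also the summand on which $\Phi_c(t)$ is nilpotent. Since $M'$ is torsion free, a rule $Q_i\mapsto v_i\in M'$ defines a $\Lambda$-linear map on $M$ as soon as it defines one from $M_c$ to $M_c'$ for every $c$.

\begin{lemma}\label{lem:restrict}
A compatible map induces compatible maps for all pairs of subwords $(m_i,\dots,m_j)$ and $(n_i,\dots,n_j)$. It also induces compatible maps for the reductions of $\mm$ and $\nn$ modulo any $c\mid r$, and these are unital if it is. Its existence implies $\gcd(m_i-m_j,r)=\gcd(n_i-n_j,r)$ for all $i,j$.
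\end{lemma}
\begin{proof}
The module of the subword is $F_i/F_{j+1}$. The module of the reduction is $M/(x^c-1)M$. Being torsion free, it is the image of $M$ in $\bigoplus_{b\mid c}M_b$, and $\Lambda$-linear maps respect these summands. If $\zeta$ has order $c$, the dimension of the $\zeta$-eigenspace of $t$ on $(F_i/F_{j+1})\otimes\CC$ is the number of residues modulo $c$ among $m_i,\dots,m_j$. These numbers determine, for each $j$, the last $i<j$ with $m_i\equiv m_j\pmod c$, if there is one. This gives the final claim.
\end{proof}

\begin{lemma}\label{lem:present}
In the following cases the stated relations present $M_c$ over $\QQ[t^{\pm1}]$.
\begin{enumerate}[\rm(a)]
\item If the weights are distinct modulo $c$, then $\Phi_c(t)Q_i=0$ for all $i$.
\item If any $h=\deg\Phi_c$ consecutive weights are distinct modulo $c$, and $N\geq h$, then $\Phi_c(t)Q_i=\pm Q_{i+h}$. Here $Q_j=0$ for $j>N$, and the sign is $+$ unless $c=1$.
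\item If $m_k\equiv m_N$, with $k<N$, is the only coincidence modulo $c$, then $\Phi_c(t)Q_i=a_iQ_N$. Here $a_i=0$ for $i>k$, and for $i\leq k$
\[
a_i=-\zeta\,\frac{d\Phi_c}{dt}(\zeta)\prod_{i\leq l<N,\ l\neq k}(1-\zeta^{1-m_l/m_N})^{-1}\ \in\ \QQ(\zeta)=\QQ[t]/(\Phi_c).
\]
\end{enumerate}
In case {\rm(c)}, condition {\rm(I)} implies $|a_1|=|a_1'|$.
\end{lemma}
\begin{proof}
In (a) all blocks have length one. In (b) we use that the product of $1-tx^a$ over the units $a$ modulo $c$ is $\pm\Phi_c(t)$ on $M_c$. In (c) both sides vanish on blocks of length one. On a block of length two, $\Phi_c(t)=-\zeta\frac{d\Phi_c}{dt}(\zeta)z$ and $\lambda_k=z$, which gives the formula. In each case the relations define a module of dimension at most $N\deg\Phi_c=\dim M_c$, so there are no others. Finally, applying a unital compatible map to $\Phi_c(t)\cdot1=a_1Q_N$ gives $a_1'=\zeta^{\ell_N}a_1$.
\end{proof}

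Next we describe a compatible map by one element of the group ring
\[
S=\Lambda[x,y]/(x^r-1,y^r-1).
\]
For $G\in S$ and $f\in R$, let $\widehat G(f)\in R'$ be the coefficient of $x^0$ in $Gf$. Thus
\[
\widehat G(f)(t,y)=\frac1r\sum_{\xi\in\mu_r}G(t,\xi,y)f(t,\xi).
\]
Every $\Lambda$-linear map $R\to R'$ is $\widehat G$ for a unique $G$. For $W\in R'$, the image of $\widehat G$ lies in $WR'$ exactly when $G\in WS$.

\begin{definition}\label{def:chain}
A \emph{chain} for $(\mm,\nn)$ with twist $\ell$ is a sequence $G_1,\dots,G_{N+1}$ in $S$ such that, for all $i\leq j\leq N$, we have $c_{ij}=c_{ij}'$ and
\begin{enumerate}[(C1)]
\item $G_i\,(1-tx^{m_i})=G_{i+1}\,(1-ty^{n_i})$;
\item $\widehat G_i(1)\equiv t^{\ell_i}$ modulo $1-ty^{n_i}$;
\item $G_i$ is congruent modulo $\lambda_i'\cdots\lambda_j'$ to an element of degree $\ell_i$, when $S$ is graded over $\ZZ/c_{ij}$ by $\deg t=1$, $\deg x=-1/m_i$, $\deg y=-1/n_i$.
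\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:chain}
For all $r$ and $d$, condition {\rm(III)} holds if and only if there is a chain, and {\rm(I)} holds if and only if there is a chain with $\widehat G_1(1)=1$. When $r$ is odd, it suffices in both cases to consider the twist
\begin{equation}\label{eq:twist}
\ell_i=\frac12\sum_{l<i}\Bigl(\frac{n_l}{n_i}-\frac{m_l}{m_i}\Bigr),
\end{equation}
and both conditions can be decided in time polynomial in $r$ and $d$.
\end{theorem}
\begin{proof}
The $\Lambda$-module $R$ has a basis containing $1$. So a map $\phi\colon M\to M'$ lifts to some $\widehat G_1$, with $\widehat G_1(1)=1$ if $\phi$ is unital. The inclusion $\widehat G_1(Q_iR)\subseteq Q_i'R'$ means that $G_1Q_i=G_iQ_i'$ for some $G_i\in S$, and these equations together are (C1). The map on $F_i/F_{j+1}$ is then induced by $\widehat G_i$, so (C2) and (C3) express compatibility. Now apply Theorem~\ref{thm:complete}.

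Let $*$ be the ring automorphism inverting $t$ and $x$. Then $Q_i^*$ is $(-1)^{i-1}Q_i$ times a monomial of degree $-\sigma_i$, where $\sigma_i=\sum_{l<i}(1-m_l/m_i)$. So $*$ acts on $F_i/F_{j+1}$ and sends degree $a$ to degree $-a-\sigma_i$. If $\phi$ is compatible with twist $\ell$, it follows that $\phi^*=*\circ\phi\circ*$ is compatible with twist $\sigma-\sigma'-\ell$. For odd $r$, the map $\phi(\phi^{-1}\phi^*)^{(r+1)/2}$ therefore has twist $(\sigma-\sigma')/2$, which is \eqref{eq:twist}. It is unital if $\phi$ is.

For a fixed twist, the conditions $\phi t=t\phi$, \eqref{eq:compat} and $\phi(1)=1$ form a system of linear equations over $\ZZ$. This system has polynomial size, because $t^{-1}$ acts on the basis $x^bP_i$ by the adjacency matrix of $E$. Such systems can be solved in polynomial time \cite{KB}.
\end{proof}

Necessary conditions come from evaluating a chain at the points
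\[
\pi_{ij}(\zeta)=(\zeta,\zeta^{-1/m_i},\zeta^{-1/n_j}),\qquad\zeta\in\mu_r.
\]
By (C1), $G_i(\zeta,\xi,\zeta^{-1/n_j})$ vanishes for $j\geq i$ unless $\xi=\zeta^{-1/m_l}$ for some $l$ with $i\leq l\leq j$. In particular, given (C1), condition (C2) is equivalent to
\begin{equation}\label{eq:diag}
G_i(\pi_{ii}(\zeta))=r\zeta^{\ell_i}\qquad(\zeta\in\mu_r).
\end{equation}
The products in (a) below are those occurring in the Reidemeister torsion of classical lens spaces \cite{Mi}.

\begin{lemma}\label{lem:eval}
Let a chain be given, and let $\zeta\in\mu_r$ have order $c$.
\begin{enumerate}[\rm(a)]
\item If $i<j$ and $m_i\equiv m_j\pmod c$, then
\[
\zeta^{\ell_j-\ell_i}=\prod_{i<l<j,\ m_l\not\equiv m_i\ (c)}\frac{1-\zeta^{1-m_l/m_i}}{1-\zeta^{1-n_l/n_i}}.
\]
\item We have $G_k(\pi_{ij}(\zeta))=0$ if, modulo $c$, the residue of $m_i$ occurs more often than that of $m_j$ in some subword $(m_h,\dots,m_{k-1})$, or less often in some subword $(m_k,\dots,m_h)$.
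\item Put $\delta=1-m_i/m_{i+1}$ and $\delta'=1-n_i/n_{i+1}$. There is $\Delta\in\Lambda$, independent of $\zeta$, with
\[
\Delta(\zeta)=\tfrac1r(1-\zeta^\delta)\,G_i(\pi_{i,i+1}(\zeta)),\qquad\frac{d\Delta}{dt}(1)\equiv\delta'-\delta\pmod r.
\]
In particular $n_i/m_i=n_{i+1}/m_{i+1}$ if $G_i(\pi_{i,i+1}(\zeta))=0$ whenever $\zeta^\delta\neq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:restrict}, $\mm$ and $\nn$ have the same coincidences modulo $c$. In the identities $G_h\lambda_h\cdots\lambda_{k-1}=G_k\lambda_h'\cdots\lambda'_{k-1}$, put $x=\zeta^{-1/m_i}$ and $y=\zeta^{-1/n_j}$. Comparing orders of vanishing at $t=\zeta$ gives (b). Cancelling the factors $1-t/\zeta$ and using \eqref{eq:diag} gives (a).

For (c), fix integer representatives of all exponents, and put
\[
f(t)=\widehat G_i(1)(t,t^{-1/n_{i+1}}),\qquad\Delta=f\cdot(1-t^\delta)-t^{\ell_{i+1}}(1-t^{\delta'}).
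\]
By (C2) we have $f(1)=1$, which gives the derivative. If $\zeta^\delta=1$, then $\zeta^{\delta'}=1$ and $\Delta(\zeta)=0$. Otherwise $rf(\zeta)=G_i(\pi_{i,i+1}(\zeta))+G_i(\pi_{i+1,i+1}(\zeta))$. By (C1) and \eqref{eq:diag}, the last term is $r\zeta^{\ell_{i+1}}(1-\zeta^{\delta'})/(1-\zeta^\delta)$. This proves the formula. If $\Delta$ vanishes on $\mu_r$, then it is a multiple of $t^r-1$, and its derivative at $1$ is divisible by $r$.
\end{proof}

\section{Dimension 5}

Sufficiency rests on the following reduction, which is valid in every dimension.

\begin{proposition}\label{prop:reduce}
Let $g$ be a divisor of $r$ which is a multiple of $g(\mm)$ and of $g(\nn)$. Every compatible map for the reductions of $\mm$ and $\nn$ modulo $g$ lifts to a compatible map $M\to M'$. If $\mm\equiv\nn\pmod g$, then $Q_i\mapsto Q_i'$ defines a compatible map.
\end{proposition}
\begin{proof}
For $i<j$ the number $c_{ij}$ divides $g$, so it is unchanged by the reduction. Write the given map as $Q_i\mapsto t^{\ell_i}(Q_i'+\sum_{j>i}V_{ij}Q_j')$ with $V_{ij}\in\Lambda_{ij}$. This rule defines a map on $M_c$ for $c\mid g$. For every other divisor $c$ of $r$, the weights in $\mm$ are distinct modulo $c$, and so are those in $\nn$. The rule then defines a map on $M_c$ by Lemma~\ref{lem:present}(a). Hence it defines a map on $M$, and this map satisfies \eqref{eq:compat}.
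\end{proof}

For $i<j$, let $B_{ij}$ be the sum of $t^{|e|}$ over the edges $e$ of $\Gamma$ from $i$ to $j$, and put $u=1-t^r$. Then $M$ is presented by $uP_i=\sum_{j>i}B_{ij}P_j$. In this notation, two further conditions of \cite[Section 7]{EZ} read as follows.
\begin{itemize}
\item[(V)] $\overline{\mathcal W}(r;\mm)=\overline{\mathcal W}(r;\nn)$, that is, $B_{ij}\equiv B'_{ij}$ modulo $u$ for all $i<j$.
\item[(VII)] The rule $P_i\mapsto P_i'$ defines an isomorphism of dimension quadruples.
\end{itemize}

\begin{theorem}\label{thm:five}
Let $d\leq5$ and let $r$ be arbitrary. Each of {\rm(I)--(V)} and {\rm(VII)} is equivalent to
\begin{itemize}
\item[\rm(VI$'$)] $g(\mm)=g(\nn)$, and $\nn\equiv\alpha\mm\pmod{g(\mm)}$ for some $\alpha\in\Zru$.
\end{itemize}
\end{theorem}
\begin{proof}
For $d=3$, condition (VI$'$) only says that $c_{12}=c'_{12}$, and the result is contained in \cite[Theorems 3.7 and 7.1]{EZ}. So let $N=3$. Proposition~\ref{prop:reduce}, Proposition~\ref{prop:lift} and Theorem~\ref{thm:complete} give
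\[
\text{(VI$'$)}\Rightarrow\text{(VII)}\Rightarrow\text{(II)}\Leftrightarrow\text{(I)}\Rightarrow\text{(III)}\Leftrightarrow\text{(IV)}.
\]

(III)$\Rightarrow$(VI$'$). Lemma~\ref{lem:restrict} gives $g(\mm)=g(\nn)$. We must show that $n_l/m_l$ is independent of $l$ modulo each $\gcd(m_i-m_j,r)$. After reducing modulo this number we may assume that $m_i=m_j$, and then $n_i=n_j$. If $m_1=m_2$, Lemma~\ref{lem:eval}(b) shows that $G_2(\pi_{23}(\zeta))=0$ whenever $\zeta^{c_{23}}\neq1$. Part (c) then gives $n_2/m_2=n_3/m_3$. If $m_2=m_3$, the same argument applies to $G_1(\pi_{12}(\zeta))$, using the whole word in (b). If $m_1=m_3$, part (a) gives
\[
t^{\ell_3-\ell_1}(1-t^{1-n_2/n_1})\equiv1-t^{1-m_2/m_1}\pmod{u}.
\]
Differentiating at $t=1$ yields $n_2/n_1=m_2/m_1$.

(V)$\Rightarrow$(III). The path lengths agree modulo $r$, so $c_{ij}=c'_{ij}$. Write $B_{12}-B'_{12}=uf$, where $f\in\Lambda_{12}$. Then $P_1\mapsto P_1'+fP_2'$, $P_2\mapsto P_2'$, $P_3\mapsto P_3'$ respects the relations and is compatible.

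(VI$'$)$\Rightarrow$(V). Scaling does not change the $B_{ij}$, so assume $\mm\equiv\nn$ modulo $g=g(\mm)$. By (VII), $\sum_{j>i}(B_{ij}-B_{ij}')P_j=0$ for each $i$. Hence $B_{23}\equiv B'_{23}$, $B_{12}-B_{12}'=uf$ for some $f$, and $B_{13}'-B_{13}\equiv fB_{23}$ modulo $u$. Counting all paths from $(i,0)$ to $(i+1,0)$ gives
\[
\frac{B_{i,i+1}}{u^2}=\frac1r\sum_{\xi\in\mu_r}\frac{t\xi^{m_i}}{(1-t\xi^{m_i})(1-t\xi^{m_{i+1}})}.
\]
The polar parts at points of $\mu_g$ come from $\xi\in\mu_g$, so they are the same for $\nn$. Thus $f$ vanishes on $\mu_g$. All other poles are simple, so $B_{23}$ vanishes on $\mu_r\setminus\mu_g$. Therefore $fB_{23}\equiv0$ modulo $u$.
\end{proof}

\begin{remark}
For prime $r$, the number $g(\mm)$ is $1$ when the weights are distinct and $r$ otherwise, and we recover \cite[Theorem 6.7]{EZ}. Theorem~\ref{thm:five} proves \cite[Conjecture 7.2]{EZ} with (VI$'$) in place of its condition (VI), and the change is needed. For $r=25$, the triples $(1,6,2)$ and $(1,6,3)$ have distinct entries and the same $c_{12}$ and $c_{23}$, so they satisfy (VI). But they are not proportional modulo $g=5$.
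\end{remark}

\section{Dimension 7 and higher, stable and exact isomorphism}

Call $(\mm,\nn)$ \emph{exceptional} if (III) holds and (I) fails. In each of the next three constructions, Lemma~\ref{lem:present}(c) applies with $c=r$, and $m_N=n_N=1$. Also $(n_2,\dots,n_N)$ is a rearrangement of $(m_2,\dots,m_N)$, so that $a_2=a_2'$. With $\zeta$ of order $r$, this gives
\begin{equation}\label{eq:theta}
a_1-a_1'=\theta a_2,\qquad\theta=\frac{\zeta^{1-m_1}-\zeta^{1-n_1}}{(1-\zeta^{1-m_1})(1-\zeta^{1-n_1})}.
\end{equation}
Moreover $1-m_1\not\equiv\pm(1-n_1)\pmod r$ in each case. Hence $|a_1|\neq|a_1'|$, and (I) fails. It remains to exhibit compatible maps. They will all have twist $0$.

\begin{proposition}\label{prop:square}
Let $p$ be an odd prime, $r=p^2$ and $4\leq N\leq p+1$. Put $m_1=2+p$, $n_1=2+2p$, and
\[
(m_2,\dots,m_N)=(n_2,\dots,n_N)=(2,3,\dots,N-2,1,1).
\]
Then $(\mm,\nn)$ is exceptional.
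\end{proposition}
\begin{proof}
We have $(a_1-a_1')/a_{N-1}=\theta\prod_{l=2}^{N-2}(1-\zeta^{1-l})^{-1}$. The numerator of $\theta$ is an associate of $(1-\zeta)^p$, and there are $N-1\leq p$ factors in the denominator, each an associate of $1-\zeta$. So this number is $f(\zeta)$ for some $f\in\Lambda$. Put
\[
\phi(Q_1)=Q_1'+fQ'_{N-1},\qquad\phi(Q_2)=Q_2'+fQ_N',\qquad\phi(Q_i)=Q_i'\quad(i\geq3).
\]
By the choice of $f$, this respects the relations of $M_r$. Modulo $p$ the two words agree, begin with $(2,2)$ and end with $(1,1)$. For their common module, rescaling $x$ gives an isomorphism $F_1/F_3\to F_{N-1}$ with $Q_1\mapsto Q_{N-1}$ and $Q_2\mapsto Q_N$. Our rule is the identity plus $f$ times this map, so it is defined on $M_1$ and $M_p$ as well. It is compatible because $c_{1,N-1}=c_{2,N}=1$.
\end{proof}

\begin{proposition}\label{prop:sixteen}
For $r=16$, the pair $\mm=(11,1,7,5,3,1)$, $\nn=(15,1,3,5,7,1)$ is exceptional.
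\end{proposition}
\begin{proof}
Here $c_{ij}=c_{ij}'=2$ for $i<j$. The number $\theta=(\zeta^6-\zeta^2)/((1-\zeta^6)(1-\zeta^2))$ is a unit of $\ZZ[\zeta^2]$. Write $\theta=f(\zeta)$ with $f\in\ZZ[t^2]$, and put $\phi(Q_i)=Q_i'+fQ'_{i+1}$ for all $i$. This respects the relations of $M_{16}$ by \eqref{eq:theta}. For $c\mid8$ it respects those of $M_c$ by Lemma~\ref{lem:present}(b).
\end{proof}

\begin{proposition}\label{prop:two}
Let $r=r_1s$ with coprime factors, where $r_1$ is $8$ or a prime $\geq5$, and $s$ is $4$ or an odd prime. Then there is an exceptional pair.
\end{proposition}
\begin{proof}
Let $p$ be the prime dividing $r_1$, and let $N=\deg\Phi_{r_1}+2$. Modulo $s$, let both words be $(-1,1,\dots,1)$. Modulo $r_1$, let both have period $N-2$, with the entries in positions $2,\dots,N-1$ listing all units and starting with $1$. For prime $r_1$, choose lists ending in $2$ for $\mm$ and in $3$ for $\nn$. For $r_1=8$, choose $(1,7,5,3)$ and $(1,3,5,7)$. Then $m_1\neq n_1$ and $m_1+n_1\neq2$ in $\ZZ/r$, as required above. Moreover $\mm\equiv\nn\pmod{r/p}$, every $c_{i,i+1}=c'_{i,i+1}$ divides $r/p$, and
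\[
c_{12}=\gcd(2,r),\qquad c_{N-1,N}=\lcm(s,c_{12}).
\]

The roots of unity $\zeta^{1-m_1}$ and $\zeta^{1-n_1}$ have order $r/c_{12}$, which is not a prime power. So the denominator of $\theta$ is a unit, and $\theta=(1-\zeta^{-r/p})f(\zeta)$ for some $f\in\Lambda_{12}$. Choose an integer $e$ with $e\equiv1\pmod{r_1}$ and $s\mid e$. Put
\[
\phi(Q_1)=Q_1'+(1-y^{r/p})f(t)Q_2',\qquad\phi(Q_{N-1})=Q'_{N-1}+(1-y^{r/p})f(t^e)Q_N',
\]
and $\phi(Q_i)=Q_i'$ otherwise. By Lemma~\ref{lem:J} this satisfies \eqref{eq:compat}.

On $M_c$ with $c\mid r/p$ the rule is the identity. It respects the relations of $M_r$ by \eqref{eq:theta}, since $yQ_N'=t^{-1}Q_N'$. The remaining divisors are $c=r_1$ and, if $s=4$, also $c=2r_1$. For these, the only nonzero values of $\Phi_c(t)Q_i$ are $\Phi_c(t)Q_1=Q_{N-1}$ and $\Phi_c(t)Q_2=Q_N$. These relations are respected because $f(t)\equiv f(t^e)$ modulo $t^c-1$.
\end{proof}

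In contrast, there are no exceptional pairs for $r=8$, where the classification can be written out. We write $\vee$ for alternatives and $*$ for repetition.

\begin{proposition}\label{prop:eight}
Let $r=8$, and suppose that $\mm$ and $\nn$ are not proportional. Each of {\rm(I)--(IV)} is equivalent to the following statement. A multiple of $\nn$ is obtained from $\mm$ by exchanging the letters $3$ and $7$, and $\mm$ is a subword of a word in
\[
(1357)^*\ \vee\ (1753)^*\ \vee\ \bigl((15\vee51)(37\vee73)\bigr)^*.
\]
\end{proposition}
\begin{proof}
Assume the statement, rescale $\nn$, and continue $\mm$ to the right within its family. On $M_8$ we have $x^4=-1$, so $(1-tx^a)+(1-tx^{a+4})=2$. Any three consecutive weights $m_i,m_{i+1},m_{i+2}$ are distinct, and $m_{i+3}$ either is the missing unit or differs from it by $4$. Accordingly $\Phi_8(t)Q_i$ is $Q_{i+4}$ or $2Q_{i+3}-Q_{i+4}$, with the same alternative for $\nn$. Since $\mm\equiv\nn\pmod4$, the rule $Q_i\mapsto Q_i'$ is a unital compatible map.

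Conversely, assume (III). By Lemma~\ref{lem:restrict}, $\nn$ arises from $\mm$ by a permutation preserving the partition $\{1,5\},\{3,7\}$. The scalings have index two in the group of such permutations, so we may assume that the permutation is the transposition of $3$ and $7$. A \emph{run} is a maximal subword which is constant modulo $4$. There are at least two runs. By Theorem~\ref{thm:five}, three consecutive weights not lying in one run are distinct.

We now exclude three pairs of length four, using only (C1) and (C2). This also excludes the reversed pairs, since by \eqref{eq:diag} the elements $G_{N+2-i}(t,y,x)$ satisfy (C1) and (C2) for the reversals of $\nn$ and $\mm$.

\emph{The pair $(5,1,5,3)$, $(5,1,5,7)$.} By Lemma~\ref{lem:eval}(b), $G_3(\pi_{34}(\zeta))=0$ for $\zeta$ of order $4$ or $8$. This contradicts Lemma~\ref{lem:eval}(c).

\emph{The pair $(1,1,5,3)$, $(1,1,5,7)$.} The same vanishing holds for $\zeta$ of order $4$. So in Lemma~\ref{lem:eval}(c), with $i=3$, $\delta=2$ and $\delta'=6$, we get $\Delta=(t^4-1)f$ with $f(1)$ odd. Let $\zeta$ have order $8$. At $\pi_{34}(\zeta)$ we have $\lambda_2=2$ and $\lambda_2'=1-\zeta^2$, so $G_2(\pi_{34}(\zeta))=4\Delta(\zeta)=-8f(\zeta)$. At $\pi_{44}(\zeta)$ we have $\lambda_2\lambda_3=\lambda_2'\lambda_3'=2$, so $G_2(\pi_{44}(\zeta))=8\zeta^{\ell_4}$. Finally $G_2(\pi_{24}(\zeta))=0$ by Lemma~\ref{lem:eval}(b). Therefore
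\[
\widehat G_2(1)(\zeta,\zeta^{-1/7})=\zeta^{\ell_4}-f(\zeta)\equiv0\pmod{1-\zeta}.
\]
By (C2) this number is congruent to $1$, a contradiction.

\emph{The pair $(1,5,3,1)$, $(1,5,7,1)$.} Lemma~\ref{lem:eval}(a) gives $4\mid\ell_4-\ell_1$ from roots of order $4$, and $\zeta^{\ell_4-\ell_1}=\zeta^2$ for $\zeta$ of order $8$. This is impossible.

Up to scaling, reversal and exchange of $\mm$ and $\nn$, the first two cases show that no run has length three or more. The third shows that a run of length two is never adjacent to an interior run of length one. So either all runs have length one, and then $m_{i+2}=m_i+4$, or all interior runs have length two. Runs of length two have distinct entries, so these are the listed words.
\end{proof}

In the notation of \cite[Conjecture 7.5]{EZ}, the patterns which occur are those in which successive symbols \texttt1 are separated by an odd number of symbols \texttt0. The expression proposed there misses some of them, such as \texttt{101}.

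\begin{theorem}\label{thm:conj}\mbox{}
\begin{enumerate}[\rm(i)]
\item In dimension $d$, conditions {\rm(I)--(IV)} are equivalent for all $r$ and all weights if and only if $d\leq5$.
\item Let $r$ be neither a prime nor twice a prime. Conditions {\rm(I)--(IV)} are equivalent for all $d$ and all weights if and only if $r\in\{8,12\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:five} and Proposition~\ref{prop:square}. In (ii), the case $r=8$ is Proposition~\ref{prop:eight}. For $r=12$ the number $c_{i,i+1}$ determines $m_{i+1}/m_i$, so (III) forces the weights to be proportional, as observed in \cite[Corollary 2.15]{EZ}.

Next let $r$ be a power of $p$ divisible by $r_0$, where $r_0=p^2$ for odd $p$ and $r_0=16$ for $p=2$. Take the exceptional pair for $r_0$ constructed above. If $r>r_0$, lift it so that in each word the two equal weights become incongruent modulo $pr_0$. Then (III) holds by Proposition~\ref{prop:reduce}, and (I) fails by Lemma~\ref{lem:restrict}.

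Every remaining $r$ is a product $r_0s$ of coprime factors, where $r_0$ is such a prime power or is covered by Proposition~\ref{prop:two}. Take an exceptional pair for $r_0$, with modules $M_0,M_0'$ and a compatible map $\phi$ of twist $0$. Lift all weights so that they are $1$ modulo $s$. Write $x=x_1x_2$ with $x_1^{r_0}=x_2^s=1$, and put $\tau=tx_2$. Then $\lambda_i=1-\tau x_1^{m_i}$, so $M=M_0\otimes\ZZ[x_2]/(x_2^s-1)$ with $\tau$ as the variable of $M_0$. The map $\phi\otimes\id$ commutes with $t=\tau x_2^{-1}$. It satisfies \eqref{eq:compat}, because the degree of $\tau$ is $1$ modulo $r_0$ and $0$ modulo $s$. Again (I) fails by Lemma~\ref{lem:restrict}.
\end{proof}

\section{All dimensions, $r$ a prime power}

We regard $(\mm,\nn)$ as the word $(m_1,n_1)\cdots(m_N,n_N)$ over the alphabet $\Zru\times\Zru$. Let $\mathcal L_r$ be the set of words satisfying (III).

For a fixed twist, the compatible maps are the integer solutions of a finite linear system, and so are the unital ones. We may therefore speak of compatible maps over any ring. By the Smith normal form, such a system is solvable over $\ZZ$ if it is solvable over the $p$-adic integers $\ZZ_p$ and over $\ZZ[1/p]$. We may also adjoin roots of unity to these two rings, since each is a direct summand of the resulting extension.

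In this section $r$ is a power of $p$. The ring $S$ is finite and free over $\ZZ[t^{\pm r}]$. Let $S_\fp$ and $\overline S$ be its localization and its completion at $\fp=(p,1-t^r)$. Both are local rings, and
\[
\overline S=\ZZ_p[[T]][x,y]/(x^r-1,y^r-1),\qquad T=1-t,
\]
is compact. The generators of $\fp$ have degree $0$ in all our gradings, so Definition~\ref{def:chain} makes sense over $S_\fp$, over $\overline S$, and over the finite rings $S/\fp^\nu S$. We shall show that one of these finite rings detects (III). This is in the spirit of Maranda's theorem on $p$-adic lattices \cite{Ma}. The point here is that $\nu$ does not depend on the dimension.

\begin{lemma}\label{lem:padic}
A word which has a chain over $\overline S$ belongs to $\mathcal L_r$.
\end{lemma}
\begin{proof}
The chain induces a compatible map over $\ZZ_p$. So there is one over $\QQ$ with the same twist, and it suffices to find one over $\OO=\ZZ[1/p,\mu_r]$. The proof of Lemma~\ref{lem:restrict} applies to the rational map. Hence the decompositions \eqref{eq:blocks} of $M$ and $M'$ are indexed by the same pairs $\beta=(\zeta,I)$.

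For $\omega\in\mu_{c_{ij}}$, consider the automorphism of $F_i/F_{j+1}$ which multiplies degree $a$ by $\omega^a$. Homogeneity means commuting with these automorphisms up to the scalars $\omega^{\ell_i}$. Each of them permutes the blocks of $F_i/F_{j+1}$, rotating $\zeta$ and preserving both $z$ and $I\cap[i,j]$. Consequently a compatible map over $\QQ(\mu_r)$ remains compatible when we delete its components between blocks with different indices.

What remains is multiplication by a power series $\phi_\beta(z)$ on each block. On $F_i/F_{j+1}$ it induces multiplication by $\phi_\beta Q_i/Q_i'$, and $Q_i/Q_i'\in\OO[[z]]^\times$. So compatibility prescribes each $\phi_\beta(0)$ as a unit of $\OO$, and otherwise consists of congruences
\[
\phi_\beta\equiv w\,\phi_{\beta'}\pmod{z^k},\qquad w\in\OO[[z]]^\times.
\]
Suppose that all coefficients of degree less than $h$ lie in $\OO$, where $h\geq1$. Join $\beta$ to $\beta'$ when they are related by a congruence with $k>h$. Multiplying all series in one connected component by the same factor $1+bz^h$ preserves every condition. Choose $b$ so that one of these series has vanishing coefficient of $z^h$. The congruences then force all coefficients of $z^h$ in the component to lie in $\OO$. Doing this for every component and for $h=1,\dots,N$ gives a compatible map over $\OO$.
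\end{proof}

Condition (C3) can be written as $\rho(G_i)\in WS$, where $W=\lambda_i'\cdots\lambda_j'$ and $\rho$ removes the component of degree $\ell_i$. For given $r$, only finitely many operators $\rho$ arise.

\begin{proposition}\label{prop:compact}
For each $\nu\geq1$, let $w_\nu$ be a word with a chain over $S/\fp^\nu S$. There is a finite set $\mathcal G\subseteq S_\fp$ such that, for infinitely many $\nu$, the word $w_\nu$ has a chain over $S_\fp$ with all members in $\mathcal G$.
\end{proposition}
\begin{proof}
Let $\OO=\ZZ_p[\mu_r]$. Evaluating $x$ and $y$ at the pairs $\pi\in\mu_r\times\mu_r$ embeds $\overline S$ in $\prod_\pi\OO[[T]]$. Fix $\varrho<1$ with $\varrho>|1-\zeta|$ for all $\zeta\in\mu_r$. The norm
\[
\Bigl\|\sum a_kT^k\Bigr\|=\max_k|a_k|\varrho^k
\]
is multiplicative, so it extends to fractions. Its maximum over $\pi$ defines the topology of $\overline S$. Elements of $\fp^\nu\overline S$ have norm at most $\varrho^\nu$, and each $\lambda_i$ and $\lambda_i'$ has norm exactly $\varrho$ in every component.

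Lift the given chains to elements $G_{\nu,i}\in\overline S$, and let $f_{\nu,i}$ be the fraction $Q_i/Q_i'$ for the word $w_\nu$. Passing to a subsequence, assume that $G_{\nu,1}\to G$. Each $\lambda_i/\lambda_i'$ has norm one and the norm is ultrametric, so the errors in (C1) do not accumulate:
\begin{equation}\label{eq:uniform}
\max_i\|G_{\nu,i}-Gf_{\nu,i}\|\leq\max\{\varrho^{\nu-1},\|G_{\nu,1}-G\|\}\longrightarrow0.
\end{equation}

In lowest terms, the $\pi$-component of $f_{\nu,i}$ is a quotient of two products of $k$ factors $1-t\zeta$. Call $k$ its \emph{height}. There are finitely many functions of each height. The height is $0$ for $i=1$ and changes by at most one from $i$ to $i+1$. Pass to a subsequence along which, for every $\pi$, the maximal height either is bounded or tends to infinity.

We claim that $G_\pi=0$ in the second case. For each $k$, some function $f$ of height $k$ occurs for infinitely many $\nu$. By \eqref{eq:uniform}, $G_\pi f$ is a limit of elements of the compact ring $\OO[[T]]$, and so belongs to it. This ring is factorial, and the elements $1-t\zeta$ are pairwise nonassociate primes in it. Hence $G_\pi$ is divisible by a product of $k$ nonunits. As $k$ is arbitrary, the claim follows.

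It follows that the elements $Gf_{\nu,i}$ take only finitely many values. We check that for large $\nu$ they form a chain over $\overline S$, with the given twist. By \eqref{eq:uniform}, a value outside the compact set $\overline S$ occurs for only finitely many $\nu$. Condition (C1) holds exactly. There are only finitely many possible instances of (C2), and each asks for membership of a closed ideal. By \eqref{eq:uniform}, a false instance occurs for only finitely many $\nu$.

For (C3), let $\mathfrak m$ be the maximal ideal of $\overline S$. Choose $C$ so that no nonzero value of $\rho(Gf_{\nu,i})$ lies in $\mathfrak m^C$. For large $\nu$, every instance of (C3) holds modulo $\mathfrak m^C$, by \eqref{eq:uniform}. If $W$ has at least $C$ factors, this forces $\rho(Gf_{\nu,i})=0$. The remaining instances are finite in number and are handled like (C2).

Finally, replace the finitely many values $Gf_{\nu,i}$ by unknowns, and add an unknown quotient for each congruence used. For all large $\nu$ together, the conditions just verified form a finite linear system over $\ZZ[t^{\pm r}]$, in which the instances with long $W$ appear as equations $\rho(\cdot)=0$. This system is solvable over the completion at $\fp$. By faithful flatness it is solvable over the localization, and a solution provides $\mathcal G$.
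\end{proof}

\begin{theorem}\label{thm:regular}
Let $r$ be a prime power. There is an integer $\nu$, computable from $r$, such that in every dimension the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $(C(L_q^d(r;\mm))\otimes\KK,\gamma\otimes\id)\simeq(C(L_q^d(r;\nn))\otimes\KK,\gamma\otimes\id)$;
\item $\DQ(r;\mm)\simeq\DQ(r;\nn)$;
\item $(\mm,\nn)$ has a chain over the finite ring $S/\fp^\nu S$.
\end{enumerate}
The language $\mathcal L_r$ is regular, and a finite automaton recognizing it can be computed from $r$.
\end{theorem}
\begin{proof}
Enumerate $S_\fp$ as an increasing union of finite sets $\mathcal G_\nu$. Let $\mathcal U_\nu$ be the set of words with a chain over $S/\fp^\nu S$. Let $\mathcal V_\nu$ be the set of words with a chain over $S_\fp$ whose members lie in $\mathcal G_\nu$. By Lemma~\ref{lem:padic} and Theorem~\ref{thm:chain},
\[
\mathcal V_\nu\subseteq\mathcal L_r\subseteq\mathcal U_\nu.
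\]
If we could choose $w_\nu\in\mathcal U_\nu\setminus\mathcal V_\nu$ for all $\nu$, we would contradict Proposition~\ref{prop:compact}. So $\mathcal U_\nu=\mathcal V_\nu$ for some $\nu$. With Theorem~\ref{thm:complete}, this proves the equivalence.

Each of $\mathcal U_\nu$ and $\mathcal V_\nu$ is recognized by the following nondeterministic automaton. It guesses $G_i$ and $\ell_i$ from finite sets, and checks (C1), (C2) and $c_{i,i+1}=c'_{i,i+1}$ as it reads the word. To check (C3) at position $j$, it remembers the set of tuples
\[
(G_i,\ \ell_i,\ m_i,\ n_i,\ c_{ij},\ \lambda_i'\cdots\lambda_j'),\qquad i\leq j,
\]
with the last entry replaced by $0$ once it has $C$ factors. Here $C$ is so large that no nonzero $\rho(G)$, with $G$ in the finite set of guesses, is divisible by a product of $C$ factors $1-ty^a$. Such a $C$ exists by Krull's intersection theorem and can be found by testing. The automaton is therefore finite and computable. Equality of regular languages is decidable, so a search finds $\nu$ with $\mathcal U_\nu=\mathcal V_\nu$.
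\end{proof}

\section{Further cases}

Theorem~\ref{thm:regular} does not extend to all $r$. Let $r=65$. Write $k_z$ for the unit congruent to $k$ modulo $13$ and to $z$ modulo $5$, and $[k]_z$ for the two-letter word $(k_z,(-k)_z)$. Consider the words of length twelve
\begin{align*}
U&=[1]_1[5]_1[4]_2[6]_2[2]_2[3]_2,\\
V&=[1]_1[4]_2[5]_1[6]_2[2]_2[3]_3,\\
W&=[1]_1[4]_2[5]_1[6]_2[2]_3[3]_2.
\end{align*}
Let $\mm=UV^aW^bU$, and obtain $\nn$ by reversing every copy of $[1]_1$. For a word $X$, let $\Pi_X(t,x)$ be the product of $1-tx^m$ over its letters $m$, and put $\Upsilon=\Pi_U\Pi_V^a\Pi_W^b$. Multiplication by $5_1$ preserves the set of letters of $U$ and exchanges the sets of letters of $V$ and $W$.

\begin{lemma}\label{lem:65nec}
If {\rm(III)} holds for this pair, then $a=b$.
\end{lemma}
\begin{proof}
Take a chain and put $k=2+12(1+a+b)$. Then $G_2\Upsilon(t,x)=G_k\Upsilon(t,y)$, $\pi_{k,k+1}=\pi_{23}$ and $c_{k,k+1}=c_{23}=5$. Write $\zeta=\epsilon\omega$ with $\epsilon\in\mu_{13}$ and $\omega\in\mu_5$. By (C3), the absolute values of $G_2$ and $G_k$ at $\pi_{23}(\epsilon\omega)$ do not depend on $\omega$. Since $n_2/m_2\neq n_3/m_3$, Lemma~\ref{lem:eval}(c) shows that the first of them is nonzero for some $\epsilon\neq1$. By Galois conjugation we may take $\epsilon=e^{2\pi\mathrm i/13}$.

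Let $\xi=\zeta^{-1/m_2}$ and $\eta=\zeta^{-1/n_3}$. Then $\eta=\xi^{5_1}$, so $\Upsilon(t,\xi)/\Upsilon(t,\eta)=(\Pi_V/\Pi_W)(t,\xi)^{a-b}$. Put $X_z=\re(\epsilon\omega^{1-z})$ and $Y_j=\re(\epsilon^j)$. Then $|\Pi_{[j]_z}(\zeta,\xi)|=2|X_z-Y_j|$, and we conclude that
\[
\left|\frac{(X_2-Y_2)(X_3-Y_3)}{(X_2-Y_3)(X_3-Y_2)}\right|^{a-b}
\]
does not depend on $\omega$. For $\omega=1$ the quotient is $1$. For $\omega=e^{-2\pi\mathrm i/5}$ we have $X_3<X_2<0<Y_3<Y_2$. Numerator and denominator are then positive, and they differ by $(X_2-X_3)(Y_2-Y_3)\neq0$. Hence $a=b$.
\end{proof}

\begin{lemma}\label{lem:65suf}
If $a=b$, then {\rm(I)} holds for this pair.
\end{lemma}
\begin{proof}
We find unital compatible maps of twist $0$ over $\ZZ[1/13]$ and over $\OO=\ZZ_{13}[\mu_5]$. Identify $y$ with $x$. Then $M=M'$, and $Q_i=Q_i'$ unless $i\equiv2\pmod{12}$. Write $x=x_1x_2$ with $x_1^{13}=x_2^5=1$, and let $\iota$ be the automorphism inverting $x_1$ and fixing $t$ and $x_2$. It fixes $Q_i$ for odd $i$, and $\iota(Q_i)=Q_i'$ for $i\equiv2\pmod{12}$.

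Call a maximal subword which is constant modulo $5$ a \emph{segment}. Neighbouring weights differ modulo $13$, so homogeneity need only be checked on segments. Each segment consists of whole pairs $[k]_z$. It is one of the two copies of $[1]_1[5]_1$, or a single $[1]_1$, or it contains no $[1]_1$.

\emph{Over $\ZZ[1/13]$.} The module splits into the part where $x_1=1$ and the part where $\Phi_{13}(x_1)=0$. On the latter, the elements $1-t^5x_1^{5k}$ for distinct $k$ modulo $13$ are pairwise comaximal, and $\lambda_i$ divides the one with $k=m_i$. Let $e$ be the idempotent of this part belonging to $k=\pm1$. It is a polynomial in $t^5$ and $x_1$, and it is fixed by $\iota$. Put $\phi=\iota$ on $eM$ and $\phi=\id$ on $(1-e)M$, so that $\phi(1)=1$.

On $eM$, the quotients $F_i/F_{i+1}$ and $F_i'/F'_{i+1}$ vanish unless $i\equiv1,2\pmod{12}$. On the rest of the second part they vanish for these $i$. Where $x_1=1$, all $Q_i=Q_i'$. So $\phi(Q_i)\equiv Q_i'$ modulo $F'_{i+1}$ for all $i$. A segment starts at an odd index, so $\phi$ is given on it by the same formula. Since $e$ and $\iota$ preserve degrees modulo $5$, the map is compatible.

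\emph{Over $\OO$.} The module is a direct sum of quotients of $\RR=\OO[[1-\tau]][x_1]/(x_1^{13}-1)$, indexed by $\omega,\xi\in\mu_5$, where $t=\omega\tau$ and $x_2=\xi$. Here $\lambda_i$ is a unit unless $\omega\xi^{m_i}=1$. On each summand we give a unital map which carries $F_i$ into $F_i'$ and acts by $Q_i\mapsto Q_i'$ on the subquotient of each segment. The sum of these maps is then compatible. If $\omega\xi\neq1$, the identity has these properties.

Suppose that $\omega\xi=1$. Put $H=(\ZZ/13)^\times$ if $\xi=1$, and $H=\{\pm1,\pm5\}$ otherwise. The nonunits $\lambda_i$ are those with $m_i\in H$ modulo $13$, and the first $h=|H|$ letters of $U$ list $H$. Let $H$ act by raising $x_1$ to powers, and put $\RR_1=\RR/(\Phi_{13}(x_1))$. The ring $\OO[\mu_{13}]$ is totally ramified of degree $h$ over its $H$-invariants. For $i\leq h$, the element $Q_i$ is an associate of $(1-x_1)^{i-1}$ modulo $1-\tau$. Hence $Q_1,\dots,Q_h$ is a basis of $\RR_1$ over $\RR_1^H$.

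The $\RR_1^H$-linear map $Q_i\mapsto Q_i'$ is the identity modulo $1-x_1$. It therefore glues with the identity of $\RR/(1-x_1)$ to an $\RR^H$-linear map $\psi\colon\RR\to\RR$. This map commutes with the invariant element $\Pi=Q_{h+1}$. As $Q_1,\dots,Q_h$ span $\RR/\Pi\RR$ over $\OO[[1-\tau]]$, it induces $\iota$ on $\RR/Q_3\RR$ and the identity on $Q_3\RR/\Pi\RR$. Each of $\Pi_U,\Pi_V,\Pi_W$ is a unit times $\Pi$. So $\psi$ carries $F_i$ into $F_i'$, and it acts as required on all segments other than $[1]_1[5]_1$. On the first copy of $[1]_1[5]_1$ it does so by definition. On the last copy it does so because $\Upsilon$ is $H$-invariant when $a=b$.
\end{proof}

\begin{theorem}\label{thm:65}
For $r=65$, neither the words satisfying {\rm(I)} nor the words satisfying {\rm(III)} form a regular language.
\end{theorem}
\begin{proof}
A deterministic finite automaton is in the same state after reading the words belonging to $UV^a$ and to $UV^{a'}$, for some $a\neq a'$. Continue both with $W^aU$. By Lemmas~\ref{lem:65nec} and~\ref{lem:65suf}, exactly one of the two resulting words lies in the language.
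\end{proof}

We end with what is not settled here. For $d\geq7$ and general $r$, our criterion is the solvability of a linear system, and we have no closed formula comparable to (VI$'$). Theorem~\ref{thm:conj} does not decide whether (III) implies (I) when $r$ is a prime or twice a prime. Theorem~\ref{thm:regular} gives no explicit bound on $\nu$, and it concerns stable isomorphism only. The obstacle in the exact case is Lemma~\ref{lem:padic}, since deleting the components between different blocks may move the unit. We do not know whether the words satisfying (I) form a regular language for every prime power.

\begin{thebibliography}{CGGH}

\bibitem[ADN]{ADN} P.~Ara, T.~Q.~Do and T.~G.~Nam, \emph{Dynamics on graphs with disjoint cycles and applications}, arXiv:2608.00587.

\bibitem[BD]{BD} B.~Bilich and A.~Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

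\bibitem[BW]{BW} M.~Boyle and J.~B.~Wagoner, \emph{Positive algebraic $K$-theory and shifts of finite type}, in: Modern dynamical systems and applications, Cambridge Univ. Press, 2004, 45--66.

\bibitem[Br]{Br} L.~G.~Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[CGGH]{CGGH} L.~G.~Cordeiro, E.~Gillaspy, D.~Gon\c{c}alves and R.~Hazrat, \emph{Williams' conjecture holds for meteor graphs}, arXiv:2304.05862.

\bibitem[ERRS]{ERRS} S.~Eilers, G.~Restorff, E.~Ruiz and A.~P.~W.~S{\o}rensen, \emph{Geometric classification of graph $C^*$-algebras over finite graphs}, Canad. J. Math. \textbf{70} (2018), 294--353.

\bibitem[ER]{ER} S.~Eilers and E.~Ruiz, \emph{Refined moves for structure-preserving isomorphism of graph $C^*$-algebras}, arXiv:1908.03714.

\bibitem[EZ]{EZ} S.~Eilers and S.~E.~Zegers, \emph{Equivariant isomorphism of quantum lens spaces of low dimension}, arXiv:2408.17386.

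\bibitem[GZ]{GZ} T.~Gotfredsen and S.~E.~Zegers, \emph{On the classification and description of quantum lens spaces as graph algebras}, arXiv:2202.00400.

\bibitem[Ha]{Ha} R.~Hazrat, \emph{The graded Grothendieck group and the classification of Leavitt path algebras}, Math. Ann. \textbf{355} (2013), 273--325.

\bibitem[HS]{HS} J.~H.~Hong and W.~Szyma\'nski, \emph{Quantum lens spaces and graph algebras}, Pacific J. Math. \textbf{211} (2003), 249--263.

\bibitem[JKR]{JKR} P.~L.~Jensen, F.~R.~Klausen and P.~M.~R.~Rasmussen, \emph{Combinatorial classification of quantum lens spaces}, Pacific J. Math. \textbf{297} (2018), 339--365.

\bibitem[KB]{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem[Ma]{Ma} J.-M.~Maranda, \emph{On $\mathfrak P$-adic integral representations of finite groups}, Canad. J. Math. \textbf{5} (1953), 344--355.

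\bibitem[Mi]{Mi} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem[Sz]{Sz} W.~Szyma\'nski, \emph{General Cuntz--Krieger uniqueness theorem}, Internat. J. Math. \textbf{13} (2002), 549--555.

\bibitem[VS]{VS} L.~L.~Vaksman and Ya.~S.~Soibelman, \emph{Algebra of functions on the quantum group $SU(n+1)$, and odd-dimensional quantum spheres}, Algebra i Analiz \textbf{2} (1990), 101--120.

\bibitem[Va]{Va} L.~Va\v{s}, \emph{The Graded Classification Conjecture holds for graphs with disjoint cycles}, arXiv:2505.16706.

\end{thebibliography}

\end{document}
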